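# Fully robust stable matchings by gluing: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gangam, Mai, Raju and Vazirani proved that the matchings that stay stable under each of a given set of single-agent preference changes form a sublattice, and that a poset generating it can be found in polynomial time. We give a short, self-contained proof. The stable matchings of one instance are the 0/1 solutions of a system of inequalities $u\le v$. We write one system per instance and equate the variables of the workers whose lists did not change. The strong components of the resulting digraph give the poset. The proof also allows one worker and all firms to change their lists simultaneously, a case in which constructing the poset was stated as open in January 2026.

## 1. Introduction

There are $n$ workers and $n$ firms. An *instance* $I$ gives each agent $a$ a strict ranking $>_a^I$ of the whole other side. A *matching* is a bijection $M$ from workers to firms. A pair $(w,f)$ *blocks* $M$ if $f>^I_w M(w)$ and $w>^I_f M^{-1}(f)$. A matching is *stable* if no pair blocks it.

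Stable matchings exist [5], and they form a lattice $\mathcal L_I$ (Conway; see [6]). The join $M\vee M'$ gives each worker the worse of its two partners, and the meet $M\wedge M'$ gives it the better one. A poset *generates* a lattice if its down-sets, under union and intersection, form an isomorphic lattice.

Fix an instance $A$ and a set $S$ of further instances on the same agents. A matching is *fully robust* if it is stable in $A$ and in every $B\in S$. Let $\mathcal R$ be the set of fully robust matchings.

**Theorem 1.** *Suppose that each $B\in S$ differs from $A$ in the list of at most one worker, who may depend on $B$, and in the lists of any number of firms. There is an algorithm that decides whether $\mathcal R$ is empty in time $O((|S|+1)\,p(n))$, where $p$ is a polynomial. If $\mathcal R$ is nonempty, it is a sublattice of $\mathcal L_A$, and within the same time the algorithm finds a poset with at most $n^2$ elements that generates it.*

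The main theorem of Gangam, Mai, Raju and Vazirani [1, Theorem 2] is the case in which each $B$ arises from $A$ by arbitrarily permuting the list of a single worker or a single firm.

### Previous work

Mai and Vazirani [4] treated errors that shift one entry of one list. The proof in [1] for arbitrary permutations starts from the theory of rotations and takes more than fifteen further lemmas. It has four parts:

1. Sublattices correspond to "compressions" of the rotation poset.
2. The matchings that are stable in $A$ but not in $B$ form a semi-sublattice.
3. A sublattice whose complement is a semi-sublattice is defined by an edge set of a special shape, called a "bouquet".
4. Three routines find a bouquet using a membership oracle.

Later papers by the same authors [2, 3] allow one worker and all firms to change. They prove the sublattice property in a few lines, and decide existence by deferred acceptance and by linear programming. For the poset they still rely on the method of [1], which they extend to changes confined to one side. They leave its construction open even when just one worker and one firm change simultaneously [3, Table 1].

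When the lists of one side are the same in all instances, existence was also settled by Miyazaki and Okamoto [12]. That case is closely related to stable matching with indifference (see [1, Appendix A]), which has its own structure theory; see, for example, [13].

### What is new

The proof in [1] looks for $\mathcal R$ inside $\mathcal L_A$, and its algorithm uses $B$ only to test membership. But $B$ is itself an ordinary instance, so its stable matchings have a compact description too. We glue that description to the one for $A$.

This replaces all four parts above. It gives the existence test, the sublattice property and the poset from one construction, with no case distinction between worker errors and firm errors. It also answers the open question in [3].

Sections 2 and 3 contain the whole proof. The only facts about stable matchings that they assume are existence and the lattice operations, as stated above. They use neither rotations nor Birkhoff's theorem. Section 4 gives optional refinements, including the running time $O((|S|+1)n^2)$.

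Several ingredients are known. Lemma 2 concerns a single instance and is a form of the classical representation of Irving and Leather [7], which [1] also assumes. We prove it in full, following the ring-of-sets approach of Gusfield and Irving [9, Chapter 2] and Garg's form of deferred acceptance [10]. The observation that two matchings agreeing on $n-1$ workers are equal is used in [2] to prove the sublattice property. Faenza, Foussoul and He [11] link the rotations of several instances in one digraph to solve a different, two-stage stochastic problem.

## 2. One instance

The *code* of a matching $M$ in an instance $I$ is the 0/1 vector $c^I(M)$, indexed by worker–firm pairs, with
$$c^I_{wf}(M)=1 \iff f>^I_w M(w).$$
Two properties are immediate.

**(C1)** Row $w$ of the code marks the firms that $w$ lists before $M(w)$. So, given the list of $w$, this row and $M(w)$ determine each other.

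**(C2)** The join and meet of $\mathcal L_I$ act on codes as coordinatewise maximum and minimum.

An *implication system* is a finite set of inequalities $u\le v$, where each of $u,v$ is a 0/1 variable or one of the constants $0,1$.

**Lemma 2.** *Given an instance $I$, one can construct in polynomial time an implication system $\Sigma_I$, in variables $x^I_{wf}$, whose solutions are exactly the codes of the stable matchings of $I$.*

*Proof.* We drop the superscript $I$. Give each worker $w$ a pointer $m(w)$ to some firm on its list, and repeat the following move as long as possible:

> If $m(w)=f$, and some worker $w'$ satisfies $w'>_f w$ and $f\ge_{w'} m(w')$, move $m(w)$ one place down the list of $w$.

The run *fails* if a pointer leaves its list. It ends after at most $n^2$ moves. Write $m\preceq M$ if $m(w)\ge_w M(w)$ for all $w$. For matchings, $M\preceq M'$ is equivalent to $c(M)\le c(M')$.

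Let $M$ be stable, and suppose that $m\preceq M$ before a move. Then $M(w)\ne f$. Otherwise we would have $M(w')\neq f$ and $f\ge_{w'}m(w')\ge_{w'}M(w')$, so $(w',f)$ would block $M$. Hence the pointer stays on the list, and $m\preceq M$ still holds after the move.

If the run does not fail, the final $m$ is a stable matching, because two pointers at the same firm, or a blocking pair, would allow another move. So a run started from $m$ returns the least stable matching $M$ with $m\preceq M$, and it fails exactly when there is no stable $M$ with $m\preceq M$.

Starting with all pointers at the top gives the least stable matching $M_0$. For each pair $e=(w,f)$, make one more run, with $m(w)$ just after $f$ and all other pointers at the top. If $f$ is last on the list of $w$, count this run as failed. The run gives the least stable matching $M_e$ with $c_e(M_e)=1$, or shows that there is none. With $d,e$ ranging over pairs, let $\Sigma_I$ consist of
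$$
\begin{aligned}
1&\le x_d &&\text{if } c_d(M_0)=1,\\
x_e&\le 0 &&\text{if } M_e \text{ does not exist},\\
x_e&\le x_d &&\text{if } M_e \text{ exists and } c_d(M_e)=1.
\end{aligned}
$$

Since $M_0$ and the $M_e$ are least, the code of every stable matching is a solution.

Conversely, let $x$ be a solution. Then $x\ge c(M_0)$. Whenever $x_e=1$, the matching $M_e$ exists and $x\ge c(M_e)$. Since $c_e(M_e)=1$, the vector $x$ is the coordinatewise maximum of these codes. By (C2), it is the code of the stable matching $M_0\vee\bigvee_{e:\,x_e=1}M_e$. ∎

## 3. Proof of Theorem 1

Take the systems $\Sigma_A$ and $\Sigma_B$, for $B\in S$, on disjoint sets of variables. For every $B\in S$, add the equations
$$x^B_{wf}=x^A_{wf}\qquad\text{for all firms } f \text{ and all workers } w \text{ with the same list in } A \text{ and } B. \tag{$*$}$$
An equation is two inequalities, so the result is an implication system $\Sigma$.

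**The solutions of $\Sigma$ are the fully robust matchings.** By Lemma 2, a solution of the separate systems is a choice of one stable matching $M_I$ for each instance $I$. By (C1), the equations $(*)$ say exactly that $M_B(w)=M_A(w)$ for each worker $w$ with the same list in $A$ and $B$. There are at least $n-1$ such workers, and two bijections that agree at all but one point are equal. So $(*)$ says exactly that $M_B=M_A$. Sending a solution to $M_A$ is therefore a bijection from the solutions of $\Sigma$ onto $\mathcal R$.

**They form a sublattice.** The solutions of any implication system are closed under coordinatewise maximum and minimum. By (C2), on the variables $x^A$ these operations are the join and meet of $\mathcal L_A$. Hence $\mathcal R$ is closed under join and meet, and the bijection preserves both operations.

**The poset.** Form a digraph $G$ on the variables and the constants $0,1$. It has an arc $u\to v$ for each inequality $u\le v$ of $\Sigma$, and arcs $0\to u\to 1$ for each variable $u$. Identify a solution with its set of vertices of value $1$. The solutions are then the vertex sets that contain $1$, omit $0$, and have no outgoing arc.

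Let $K_0$ and $K_1$ be the strong components of $0$ and $1$. If $K_0=K_1$, there is no solution, so $\mathcal R=\emptyset$.

Otherwise, let $P$ be the set of the remaining strong components, with $K\le K'$ when $K$ is reachable from $K'$. Because of the arcs $0\to u\to1$, no arc enters $K_0$ and no arc leaves $K_1$. So the solutions are exactly the sets
$$K_1\cup\bigcup_{K\in D}K,\qquad D\text{ a down-set of }P.$$
Thus $\mathcal R$ is nonempty (take $D=\emptyset$), and $P$ generates it. The matching that corresponds to $D$ gives each worker $w$ the first firm $f$ on its list in $A$ with $x^A_{wf}=0$.

**Size and time.** Every $K\in P$ contains a variable $x^A_{wf}$, since otherwise the distinct down-sets $\{K':K'\le K\}$ and $\{K':K'<K\}$ would give the same matching. Hence $|P|\le n^2$. Building $G$ takes time polynomial in $n$ for each of the $|S|+1$ instances. Its strong components can be found in linear time [14], and one graph search from each element of $P$ lists the order relation. The total time is $O((|S|+1)\,p(n))$. ∎

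## 4. Refinements

Nothing in this section is needed for Theorem 1.

### 4.1 Quadratic time per instance

Lemma 2 has a faster implementation, based on the following classical result of Irving and Leather [7] and Gusfield [8]; see also [9, Chapters 2 and 3].

> Every instance has a poset of *rotations*. Eliminating a rotation moves each worker in a certain nonempty set from one specified firm to a specified worse firm. The stable matchings correspond bijectively to the down-sets $D$ of this poset. The matching $M_D$ is obtained from the worker-optimal matching $M_0$ by eliminating the rotations of $D$ in any order consistent with the poset. In $O(n^2)$ time one can compute $M_0$, all rotations, and a digraph with $O(n^2)$ arcs whose transitive closure is the poset.

As all the rotations are eliminated in turn, each worker only moves down. So at most one rotation $\rho(w,f)$ moves $w$ from a firm at least as good as $f$ to a firm worse than $f$. If this rotation exists, then $c_{wf}(M_D)=1$ exactly when $\rho(w,f)\in D$. If it does not, then $c_{wf}(M_D)=c_{wf}(M_0)$ for every $D$. Labelling each pair with its rotation takes $O(n^2)$ time, and every rotation labels at least one pair.

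Now fix the unlabelled variables at their values in $c(M_0)$. Equate all variables labelled $\rho$ to one of them, called $x_\rho$. For each arc stating that $\rho$ precedes $\rho'$, impose $x_{\rho'}\le x_\rho$. This gives a system as in Lemma 2, with $O(n^2)$ inequalities, in $O(n^2)$ time. Section 3 then yields the following.

**Corollary 3.** *The algorithm of Theorem 1 can be implemented in time $O((|S|+1)n^2)$, with $P$ output as an acyclic digraph whose reachability relation is the order.*

This is linear in the input size when the instances are written out in full. The strong components of $G$ partition the rotations of $A$ and respect their precedence relations. So $P$, together with $K_1$ and $K_0$, is a compression of the rotation poset of $A$, which is the form of output used in [1].

### 4.2 Weights

It is also shown in [1] that a fully robust matching of maximum or minimum weight can be found efficiently. This too follows from $\Sigma$. Let $\omega$ be a weight function on pairs, and let $f_1,\dots,f_n$ be the list of $w$ in $A$. Then
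$$\omega(w,M(w))=\omega(w,f_1)+\sum_{j<n}\bigl(\omega(w,f_{j+1})-\omega(w,f_j)\bigr)\,c^A_{wf_j}(M).$$
So the weight of a matching is an affine function of the variables of $\Sigma$. Optimizing it amounts to finding an optimal down-set of $P$ for given weights on the elements, which takes one minimum cut computation [15].

### 4.3 More changed workers

Suppose that two instances differ in the lists of $r$ workers and $q$ firms. For $r=q=2$, their common stable matchings need not form a sublattice [2, 3]. Those papers decide existence in time $O(n^{r+q+2})$. Gluing removes the dependence on one of the two parameters.

**Corollary 4.** *If $A$ and $B$ differ in the lists of $r\ge1$ workers and any number of firms, then in time $O(n^{r+1})$ one can find a matching that is stable in both, or report that none exists.*

*Proof.* Form $\Sigma_A$ and $\Sigma_B$ as in Section 4.1, and add $(*)$. Choose $r-1$ of the changed workers, and try all $n^{r-1}$ assignments of partners to them. By (C1), an assignment is imposed on both $M_A$ and $M_B$ by fixing the corresponding rows of $x^A$ and $x^B$ to constants.

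In any solution of the resulting system, $M_A$ and $M_B$ agree on $n-1$ workers, so they are equal. Conversely, every common stable matching gives a solution for one of the assignments. Each system is solved in $O(n^2)$ time as in Section 3. ∎

## References

1. R. R. Gangam, T. Mai, N. Raju and V. V. Vazirani. A structural and algorithmic study of stable matching lattices of "nearby" instances, with applications. *FSTTCS 2022*; arXiv:1804.05537. Numbering follows the arXiv version.
2. R. R. Gangam, T. Mai, N. Raju and V. V. Vazirani. Stable matching: dealing with changes in preferences. arXiv:2304.02590.
3. R. R. Gangam, T. Mai, N. Raju and V. V. Vazirani. Robust stable matchings: dealing with changes in preferences. arXiv:2601.07959, January 2026.
4. T. Mai and V. V. Vazirani. Finding stable matchings that are robust to errors in the input. *ESA 2018*; arXiv:1804.00553.
5. D. Gale and L. S. Shapley. College admissions and the stability of marriage. *Amer. Math. Monthly* 69 (1962), 9–15.
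6. D. E. Knuth. *Mariages stables*. Les Presses de l'Université de Montréal, 1976.
7. R. W. Irving and P. Leather. The complexity of counting stable marriages. *SIAM J. Comput.* 15 (1986), 655–667.
8. D. Gusfield. Three fast algorithms for four problems in stable marriage. *SIAM J. Comput.* 16 (1987), 111–128.
9. D. Gusfield and R. W. Irving. *The Stable Marriage Problem: Structure and Algorithms*. MIT Press, 1989.
10. V. K. Garg. Applying predicate detection to the constrained optimization problems. arXiv:1812.10431.
11. Y. Faenza, A. Foussoul and C. He. Minimum cut representability of stable matching problems. arXiv:2504.04577. Preliminary version in *IPCO 2024*.
12. S. Miyazaki and K. Okamoto. Jointly stable matchings. *ISAAC 2017*, LIPIcs 92, 56:1–56:12.
13. C. Hu and V. K. Garg. Characterization of super-stable matchings. arXiv:2105.09602.
14. R. E. Tarjan. Depth-first search and linear graph algorithms. *SIAM J. Comput.* 1 (1972), 146–160.
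15. J.-C. Picard. Maximal closure of a graph and applications to combinatorial problems. *Management Sci.* 22 (1976), 1268–1272.
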